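\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hn}{\mathbb H^n}
\newcommand{\bh}{\partial\mathbb H^n}
\newcommand{\T}{\operatorname{T}}
\newcommand{\Th}{\T^1(\mathbb H^n)}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\e}{\epsilon}
\newcommand{\bs}{\backslash}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\tE}{\tilde E}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\sk}{\operatorname{sk}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\PS}{\mathrm{PS}}
\newcommand{\BMS}{\mathrm{BMS}}
\newcommand{\BR}{\mathrm{BR}}
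\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}

\begin{document}

\title[A short proof of the Oh-Shah counting theorem]
{A short proof of the Oh-Shah counting theorem for orbits of hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\G$ be a non-elementary discrete subgroup of $\SO(n,1)^\circ$, and let $w_0\G$ be a
discrete orbit, of symmetric or horospherical type, in a finite dimensional representation.
Oh and Shah found the asymptotic number of points of $w_0\G$ in large balls, assuming only
that the Bowen-Margulis-Sullivan measure and the skinning size of $w_0$ are finite. We derive
their theorem, under the same hypotheses, directly from the mixing of the geodesic flow.

The main point is that a smoothed count equals, up to a negligible error, the integral of one
explicit test function against the flowed skinning measure. The same observation gives their
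equidistribution theorem for expanding submanifolds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and overview}
Let $G=\SO(n,1)^\circ$, $n\ge2$, be the group of orientation preserving isometries of $\Hn$,
and let $w_0$ be a vector in a finite dimensional real representation $V$ of $G$, with $G$
acting on the right. Given a discrete subgroup $\G<G$, one asks how many points of $w_0\G$
have norm less than $T$. For lattices and symmetric stabilizers this was answered by Duke,
Rudnick and Sarnak \cite{DRS}, and by Eskin and McMullen \cite{EM} through the mixing method of
Margulis \cite{Mar}. Oh and Shah \cite{OS} extended the answer to groups of infinite covolume.

The purpose of this note is to give a short proof of their theorem. Apart from elementary
hyperbolic geometry and the representations of $\PSL(2,\R)$, it uses one result: the mixing of
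the geodesic flow (Theorem~\ref{thm:mixing}), from which the earlier proofs also start.

\subsection{Statement of main result}\label{subsec:main}
Throughout, as in \cite{OS}, $\G<G$ is discrete, torsion-free and not virtually abelian. We put
$X=\G\bs\Hn$, and subscripts on groups denote stabilizers. For $u\in\Th$, let $\pi(u)$ be the
base point and $u^{\pm}\in\bh$ the forward and backward endpoints. The geodesic flow is $\cG^t$,
and $\beta_\xi(x,y)=\lim_{z\to\xi}(d(x,z)-d(y,z))$ is the Busemann function.

Let $\delta>0$ be the critical exponent of $\G$, and fix a Patterson-Sullivan density
$\{\nu_x\}_{x\in\Hn}$ \cite{Sul}. These are nonzero finite measures on $\bh$ with
\begin{equation}\label{eq:conformal}
\g_*\nu_x=\nu_{\g x}\quad(\g\in\G),\qquad d\nu_y(\xi)=e^{\delta\beta_\xi(x,y)}\,d\nu_x(\xi).
\end{equation}
Let $m^{\BMS}$ be the associated Bowen-Margulis-Sullivan measure on $\T^1(X)$
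(see \eqref{eq:BMS}). The total mass of a measure $\mu$ is written $\abs\mu$.

Let $\cD$ be the collection of all closed horoballs and all complete totally geodesic subspaces
of dimension $0\le k\le n-1$ in $\Hn$. For $D\in\cD$, let $\tE=\tE_D$ be the set of outward
unit normal vectors of $D$. It carries the measure
\[
d\mu^{\PS}_{\tE}(v)=e^{\delta\beta_{v^+}(o,\pi(v))}\,d\nu_o(v^+).
\]
By \eqref{eq:conformal}, this does not depend on $o\in\Hn$, and
$\g_*\mu^{\PS}_{\tE}=\mu^{\PS}_{\g\tE}$ for $\g\in\G$. So if a subgroup $\Delta<\G$ preserves
$D$, we obtain the \emph{skinning measure} $\mu_E^{\PS}$ on $E:=\Delta\bs\tE$.

We consider two kinds of vectors $w_0$, and attach to each a set $D\in\cD$ preserved by
$H:=G_{w_0}$ and a point $o$.
\begin{enumerate}
\item \emph{$H$ is a symmetric subgroup.} Then $H^\circ$ is the identity component
$\SO(k,1)^\circ\times\SO(n-k)$ of the stabilizer of a totally geodesic subspace $D$ of
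dimension $0\le k\le n-1$. We take $o\in D$.
\item \emph{$G_{\R w_0}$ is a parabolic subgroup}, with unipotent radical $N$. We take any
$o\in\Hn$, and let $D$ be the horoball bounded by $No$.
\end{enumerate}
The \emph{skinning size} of $w_0$ is $\sk_\G(w_0):=\abs{\mu_E^{\PS}}$ for
$E=\G_{w_0}\bs\tE_D$.

Put $K=G_o$. Choose $X_0\in\tE_D$ based at $o$, and let $A=\{a_r\}$ be the one-parameter group
of pure translations with $a_rX_0=\cG^r(X_0)$. Let $e^\lambda$ be the top eigenvalue of $a_1$ on
the linear span $W$ of $w_0G$, and put
\[
w_0^\lambda=\lim_{r\to\infty}e^{-\lambda r}w_0a_r .
\]
Then $\lambda>0$ and $w_0^\lambda\ne0$ (Lemma~\ref{lem:norm}).

\begin{theorem}[Oh-Shah {\cite[Theorem 1.2]{OS}}]\label{thm:main}
Let $w_0$ be as in {\rm(1)} or {\rm(2)}, with $w_0\G$ discrete. If $\abs{m^{\BMS}}$ and
$\sk_\G(w_0)$ are finite, then every $K$-invariant norm on $V$ satisfies
\begin{equation}\label{eq:main}
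\lim_{T\to\infty}\frac{\#\{w\in w_0\G:\norm w<T\}}{T^{\delta/\lambda}}
=\frac{\abs{\nu_o}\cdot\sk_\G(w_0)}
{\delta\cdot\abs{m^{\BMS}}\cdot\norm{w_0^\lambda}^{\delta/\lambda}} .
\end{equation}
\end{theorem}

\begin{remark}
(1) As in \cite{OS}, ``discrete'' means that $w_0\G$ has no accumulation point in $V$. The group
$\G$ need not be geometrically finite or Zariski dense, and $\mu_E^{\PS}$ need not have compact
support.

(2) In \cite[\S2.6]{OS} the mass is taken on $\G_{\tE}\bs\tE$. Since $\G_{w_0}$ has index $1$ or
$2$ in $\G_{\tE}$, the finiteness hypothesis is the same, and so is the constant when the index
is $1$. When it is $2$, formula \eqref{eq:main} requires the quotient by $\G_{w_0}$, which is
also the group used in the proof in \cite[\S7]{OS}. To see the difference, let $w_0$ be a
spacelike vector in the standard representation with $-w_0\in w_0\G$. Then $w_0$ and
$w_0\otimes w_0$ have the same $\tE$, but $w\mapsto w\otimes w$ is two-to-one on $w_0\G$.
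\end{remark}

\subsection{Equidistribution of the translates of $D$}
For $D\in\cD$, put $d_D=d(o,D)$. Let $\eta_D\in\bh$ be the endpoint of the ray from $o$ through
the nearest point of $D$; if $o\in D$, choose $\eta_D$ arbitrarily. We deduce
Theorem~\ref{thm:main} from the following.

\begin{theorem}\label{thm:equi}
Let $D\in\cD$ be preserved by $\Delta<\G$, and let $E=\Delta\bs\tE_D$. If $\abs{m^{\BMS}}$ and
$\abs{\mu_E^{\PS}}$ are finite, then for every $\Phi\in C_c(\bh\times\R)$,
\[
\lim_{t\to\infty}e^{-\delta t}\sum_{\g\in\G/\Delta}\Phi(\eta_{\g D},t-d_{\g D})
=\frac{\abs{\mu_E^{\PS}}}{\abs{m^{\BMS}}}\int\Phi(\eta,s)\,e^{-\delta s}\,d\nu_o(\eta)\,ds .
\]
\end{theorem}

Here is the idea. By mixing, $\cG^t_*\mu_E^{\PS}$ becomes equidistributed. The integral of a
test function against this measure unfolds to a sum over $\g\in\G/\Delta$ of integrals over the
sets $\cG^t(\g\tE)$. Near $o$, such a set is almost the unstable horosphere with coordinates
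$(\eta_{\g D},t-d_{\g D})$. It remains to write down a test function whose integrals over
unstable horospheres are the values of $\Phi$.

\subsection{Relation to earlier work}
The proof in \cite{OS} uses flow boxes and transversals to pass from $\mu_E^{\PS}$ to the
Riemannian measure on $E$, whose translates are governed by the Burger-Roblin measure. It then
averages the counting function over $\G\bs G$, and removes the averaging with the strong
wavefront lemma and computations of the Haar and Burger-Roblin measures. None of these steps
occurs in our proof of Theorem~\ref{thm:main}.

The closest alternative is the work of Parkkonen and Paulin \cite{PP2} (see also \cite{BPP}),
who count common perpendiculars between two convex sets in variable curvature, extending
Roblin's theorem for two points \cite[Th\'eor\`eme 4.1.1]{Rob}. Their results are more general
than Theorem~\ref{thm:equi} and essentially contain it. They thicken both normal bundles, flow
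them in opposite directions, and construct perpendiculars by quantitative comparison geometry.
This gives a weak-star limit, from which the count is then deduced. We use instead that one of
the two sets is a point. The geometry reduces to one compactness argument
(Lemma~\ref{lem:horo}). The noncompactness of $E$ needs no separate treatment, because mixing
is applied to the whole finite measure $\mu_E^{\PS}$ at once.

Two ingredients are borrowed, though proved here. Proposition~\ref{prop:push} is a form of
\cite[Theorem 3.3]{OS} and \cite[Theorem 1]{PP1}, which extend results of Babillot \cite{Bab}
and Roblin \cite{Rob}; all of them rest on Margulis' thickening. Prescribing the integrals of a
test function along unstable leaves is done, box by box, in the proof of the transversal
equidistribution theorem \cite[Theorem 3.5]{OS}, which draws on Schapira \cite{Sch}. Our
observation is that when this is done globally, on the space $\bh\times\R$ of all horospheres,
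the outcome is already the counting theorem.

Theorem~\ref{thm:main} is proved in \S\S\ref{sec:geom}--\ref{sec:count}. The appendix, which is
not needed for it, recovers the main ergodic theorem \cite[Theorem 1.8]{OS}. We do not revisit
the further results of \cite{OS}, such as the finiteness criterion for $\sk_\G(w_0)$ and the
refinements for Zariski dense groups.

\section{Normal bundles and unstable horospheres}\label{sec:geom}

\subsection{Coordinates}
Fix $o\in\Hn$, and identify $\Hn\cup\bh$ with the closed unit ball by the Klein model centered
at $o$. Geodesics are then Euclidean segments. We use two standard facts.
\begin{itemize}
\item If $x_i\to x\in\Hn$ and $z_i\to\eta\in\bh$, then
$d(x_i,z_i)-d(o,z_i)\to\beta_\eta(x,o)$.
\item If $u$ and $u'$ lie on the same stable horosphere, then $d(\cG^tu,\cG^tu')\to0$ as
$t\to\infty$, for a $G$-invariant metric $d$ on $\Th$.
\end{itemize}
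For $u\in\Th$, set
\[
b(u)=\beta_{u^+}(o,\pi(u)),\qquad s(u)=\beta_{u^-}(\pi(u),o).
\]
Both increase by $t$ under $\cG^t$. The Hopf coordinates $(\xi,\eta,s)=(u^+,u^-,s(u))$ identify
$\Th$ with the open subset $\{\xi\ne\eta\}$ of $\bh\times\bh\times\R$. Fixing $(\eta,s)$ gives an
unstable horosphere. We extend each $\phi\in C_c(\Th)$ by zero to a continuous function on
$\bh\times\bh\times\R$.

Let $D\in\cD$, and let $\bar D$ be its closure in $\Hn\cup\bh$. For $v\in\tE_D$ and $t\ge0$, the
point of $D$ nearest to $\pi(\cG^tv)$ is $\pi(v)$. The map $v\mapsto v^+$ is a homeomorphism of
$\tE_D$ onto $\bh\smallsetminus\bar D$. Indeed, the normal rays are Euclidean perpendiculars
when $D$ is a subspace through the center of the Klein model, or a horoball based at $\infty$ in
the upper half space. We write $v_D$ for the inverse map.

\begin{notation}
For $\phi\in C_c(\Th)$, $D\in\cD$, $t\ge0$ and $\xi\in\bh$, put
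\[
\phi_{D,t}(\xi)=\phi(\cG^tv_D(\xi))\ \text{ if $\xi\notin\bar D$},\qquad
\phi_{D,t}(\xi)=0\ \text{ if $\xi\in\bar D$}.
\]
\end{notation}

\subsection{Approximation by horospheres}

\begin{lemma}\label{lem:horo}
Let $\phi\in C_c(\Th)$, with $\pi(\supp\phi)$ contained in the ball $B(o,R)$.
\begin{enumerate}
\item If $\abs{t-d_D}>R$, then $\phi_{D,t}(\xi)=\phi(\xi,\eta_D,t-d_D)=0$ for all $\xi$.
\item As $t\to\infty$, $\phi_{D,t}(\xi)-\phi(\xi,\eta_D,t-d_D)\to0$ uniformly in $D\in\cD$ and
$\xi\in\bh$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $\pi(\cG^tv_D(\xi))$ is at distance $t$ from $D$, and
$\abs{s(u)}\le d(o,\pi(u))$.

For (2), by (1), compactness and the continuity of $\phi$, it is enough to show that
$\phi_{D_i,t_i}(\xi_i)\to\phi(\xi,\eta,s)$ whenever
\[
t_i\to\infty,\qquad \xi_i\to\xi,\qquad \eta_{D_i}\to\eta,\qquad t_i-d_{D_i}\to s\in\R .
\]
Let $p_i$ be the point of $D_i$ nearest to $o$. By convexity, $D_i$ lies beyond the hyperplane
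orthogonal to $[o,p_i]$ at $p_i$. In the Klein model this says
$\bar D_i\subset\{z:\langle z,\eta_{D_i}\rangle\ge\tanh d_{D_i}\}$. Since $d_{D_i}\to\infty$, the
sets $\bar D_i$ shrink to the point $\eta$.

If $\xi=\eta$, then for large $i$ no segment from $D_i$ to $\xi_i$ meets $B(o,R)$. Hence
$\phi_{D_i,t_i}(\xi_i)=0=\phi(\xi,\eta,s)$.

Suppose $\xi\ne\eta$, and let $u$ be the vector $(\xi,\eta,s)$. For large $i$ the vector
$v_i=v_{D_i}(\xi_i)$ is defined, and $q_i:=\pi(v_i)\to\eta$. The segments $[q_i,\xi_i]$ converge
to $[\eta,\xi]$, so there are $r_i\ge0$ with $\cG^{r_i}v_i\to u$. Put $x_i=\pi(\cG^{r_i}v_i)$.
As $q_i$ and $p_i$ are the points of $D_i$ nearest to $x_i$ and $o$ respectively,
\[
d(x_i,q_i)-d(o,q_i)\ \le\ r_i-d_{D_i}\ \le\ d(x_i,p_i)-d(o,p_i).
\]
Both bounds tend to $\beta_\eta(\pi(u),o)=s$. Thus $r_i-t_i\to0$, and $\cG^{t_i}v_i\to u$.
\end{proof}

\section{Equidistribution of $\cG^t_*\mu_E^{\PS}$}\label{sec:equi}

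\subsection{Mixing of the geodesic flow}
The measure $m^{\BMS}$ is induced by the $\G$-invariant measure
\begin{equation}\label{eq:BMS}
d\tilde m^{\BMS}(u)=e^{\delta b(u)}e^{-\delta s}\,d\nu_o(\xi)\,d\nu_o(\eta)\,ds,
\qquad u=(\xi,\eta,s)\in\Th .
\end{equation}
From now on $\abs{m^{\BMS}}<\infty$. We regard functions on $\T^1(X)$ as $\G$-invariant
functions on $\Th$. Note that $\supp\nu_o$ has at least two points, since it is $\G$-invariant
and $\G$ fixes no point of $\bh$.

\begin{theorem}[Rudolph \cite{Rud}, Babillot \cite{Bab}, Roblin \cite{Rob}]\label{thm:mixing}
For $\Psi,\rho\in L^2(\T^1(X),m^{\BMS})$,
\[
\lim_{t\to\infty}\int(\Psi\circ\cG^t)\,\rho\;dm^{\BMS}
=\frac{m^{\BMS}(\Psi)\,m^{\BMS}(\rho)}{\abs{m^{\BMS}}} .
\]
\end{theorem}

For bounded $\Psi$ this extends to all $\rho\in L^1$, because $L^2$ is dense in $L^1$.

\begin{proposition}\label{prop:push}
Let $\kappa$ be a finite Borel measure on $\Th$ whose image under $v\mapsto v^+$ is absolutely
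continuous with respect to $\nu_o$. Then for $\Psi\in C_c(\T^1(X))$,
\[
\lim_{t\to\infty}\int\Psi(\cG^tv)\,d\kappa(v)=\frac{\abs\kappa}{\abs{m^{\BMS}}}\,m^{\BMS}(\Psi).
\]
\end{proposition}

\begin{proof}
We may assume $\abs\kappa=1$. Fix $\e>0$. Choose $v$ at random according to $\kappa$. Then choose
$\eta$ according to the normalized restriction of $\nu_o$ to $\bh\smallsetminus\{v^+\}$, and
independently choose $r$ uniformly in $[0,\e]$. Let $u$ be the vector on the stable horosphere
of $\cG^rv$ with $u^-=\eta$.

The law of $(u^+,u^-)=(v^+,\eta)$ is absolutely continuous with respect to $\nu_o\otimes\nu_o$.
Given $v$ and $\eta$, the coordinate $s(u)$ is uniformly distributed on an interval of length
$\e$. By \eqref{eq:BMS} and Fubini's theorem, the law of $u$ is absolutely continuous with
respect to $\tilde m^{\BMS}$. Its projection to $\T^1(X)$ therefore has a density in
$L^1(m^{\BMS})$, and Theorem~\ref{thm:mixing} gives
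\[
\mathbb E\,\Psi(\cG^tu)\to m^{\BMS}(\Psi)/\abs{m^{\BMS}} .
\]
On the other hand $d(\cG^tu,\cG^{t+r}v)\to0$ and $\Psi$ is uniformly continuous. By bounded
convergence, $\mathbb E\,\Psi(\cG^{t+r}v)$ has the same limit. For every $t$, this expectation
differs from $\int\Psi(\cG^tv)\,d\kappa(v)$ by at most
$\sup_{0\le r\le\e}\norm{\Psi\circ\cG^r-\Psi}_\infty$, which tends to $0$ with $\e$.
\end{proof}

\subsection{Unfolding}

\begin{proof}[Proof of Theorem~\ref{thm:equi}]
Put $c=\abs{\mu_E^{\PS}}/\abs{m^{\BMS}}$. Given $\phi\in C_c(\Th)$, define
$\Psi_\phi\in C_c(\T^1(X))$ by
\[
\Psi_\phi(u)=\sum_{\g\in\G}(e^{-\delta b}\phi)(\g u).
\]
Since $\g_*\mu^{\PS}_{\tE}=\mu^{\PS}_{\g\tE}$ and $b(\cG^tv)=b(v)+t$,
\begin{equation}\label{eq:unfold}
\begin{aligned}
\int_E\Psi_\phi(\cG^tv)\,d\mu_E^{\PS}(v)
&=\sum_{\g\in\G/\Delta}\int_{\g\tE}(e^{-\delta b}\phi)(\cG^tv)\,e^{\delta b(v)}\,d\nu_o(v^+)\\
&=e^{-\delta t}\sum_{\g\in\G/\Delta}\nu_o(\phi_{\g D,t}).
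\end{aligned}
\end{equation}
Apply Proposition~\ref{prop:push} to the restriction of $\mu^{\PS}_{\tE}$ to a Borel fundamental
domain for $\Delta$. As $m^{\BMS}(\Psi_\phi)=\tilde m^{\BMS}(e^{-\delta b}\phi)$, we get
\begin{equation}\label{eq:limit}
\lim_{t\to\infty}e^{-\delta t}\sum_{\g\in\G/\Delta}\nu_o(\phi_{\g D,t})
=c\int\phi(\xi,\eta,s)\,e^{-\delta s}\,d\nu_o(\xi)\,d\nu_o(\eta)\,ds .
\end{equation}

We now choose $\phi$. Let $a>0$ be less than half the Euclidean diameter of $\supp\nu_o$, and
put $\chi(\xi,\eta)=\max(\abs{\xi-\eta}-a,0)$. Then $\int\chi(\zeta,\eta)\,d\nu_o(\zeta)$ is a
positive continuous function of $\eta\in\bh$. Given $\Phi\in C_c(\bh\times\R)$, set
\begin{equation}\label{eq:test}
\phi(\xi,\eta,s)=\Phi(\eta,s)\,\frac{\chi(\xi,\eta)}{\int\chi(\zeta,\eta)\,d\nu_o(\zeta)} .
\end{equation}
Then $\phi\in C_c(\Th)$, because $\chi$ vanishes near the diagonal, and
$\int\phi(\xi,\eta,s)\,d\nu_o(\xi)=\Phi(\eta,s)$. By Lemma~\ref{lem:horo}(2), as $t\to\infty$,
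\begin{equation}\label{eq:term}
\nu_o(\phi_{\g D,t})=\Phi(\eta_{\g D},t-d_{\g D})+o(1)\quad\text{uniformly in $\g$.}
\end{equation}

First let $R>0$, and take $\Phi\ge0$ equal to $1$ on $\bh\times[-R,R]$. All terms of the sum in
\eqref{eq:limit} are nonnegative. By \eqref{eq:term}, for large $t$ those with
$\abs{t-d_{\g D}}\le R$ are at least $1/2$. Hence, for every $R$, as $t\to\infty$,
\begin{equation}\label{eq:upper}
\#\{\g\in\G/\Delta:\abs{t-d_{\g D}}\le R\}=O(e^{\delta t}).
\end{equation}

Now let $\Phi$ be arbitrary. By Lemma~\ref{lem:horo}(1) and \eqref{eq:upper}, the error in
\eqref{eq:term} is zero for all but $O(e^{\delta t})$ cosets $\g$. The errors thus add up to
$o(e^{\delta t})$, and \eqref{eq:limit} becomes the assertion of the theorem.
\end{proof}

\section{Orbital counting}\label{sec:count}

\subsection{Norms and distances}
We return to the notation of \S\ref{subsec:main} and fix a $K$-invariant norm. The facts in the
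next lemma are known (cf.\ \cite[Lemma 4.2]{GOS}); we include a proof.

\begin{lemma}\label{lem:norm}
We have $\lambda>0$, $w_0^\lambda\ne0$ and, for $g\in G$,
\begin{equation}\label{eq:norm}
e^{-\lambda d(go,D)}\norm{w_0g}\to\norm{w_0^\lambda}\quad\text{as $d(go,D)\to\infty$.}
\end{equation}
Moreover $\norm{w_0g}$ stays bounded when $d(go,D)$ does.
\end{lemma}

\begin{proof}
The conjugates of $A$ generate $G$, which does not fix $w_0$. So $A$ acts nontrivially on $W$.
The action is diagonalizable over $\R$ with determinant one, whence $\lambda>0$.

The group $H$ contains $\SO(k,1)^\circ\times\SO(n-k)$ or $N$, so it is transitive on the
geodesics normal to $D$. Hence each $g$ lies in $Ha_rK$ for some $r\in\R$, and then
$\norm{w_0g}=\norm{w_0a_r}$. Here $d(go,D)=\abs r$ in the symmetric case, where we may take
$r\ge0$ if $D$ is a point, and $d(go,D)=\max(r,0)$ in the parabolic case. For $r\to+\infty$,
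\eqref{eq:norm} follows from the definition of $w_0^\lambda$.

It remains to treat $r\to-\infty$ when $D$ is a subspace of positive dimension. Let $B<H$ be
the group of pure translations along a geodesic of $D$ through $o$. The groups $A$ and $B$
generate a copy $L$ of $\PSL(2,\R)$. Let $k_0\in L\cap K$ be the half-turn about $o$, so that
$a_{-r}=k_0a_rk_0^{-1}$. As an $L$-module, $W$ is a direct sum of spaces of binary forms of even
degrees $2j$. The top eigenvalue of $a_1$ on such a summand is $e^j$, so the largest $j$ is
$\lambda$. Choose the variables so that $B$ is diagonal and $k_0$ acts by $(x,y)\mapsto(y,-x)$.
Each component of $w_0$ is fixed by $B$. It is therefore a multiple of $(xy)^j$, and $k_0$
multiplies it by $(-1)^j$. So $w_0k_0-(-1)^\lambda w_0$ lies in the summands with $j<\lambda$,
and as $r\to+\infty$,
\[
\norm{w_0a_{-r}}=\norm{w_0k_0a_r}=\norm{w_0a_r}+O(e^{(\lambda-1)r}).
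\]
This proves \eqref{eq:norm}.

Suppose $w_0^\lambda=0$. For the dense set of $g$ with $gX_0^+\notin\bar D$, the distance
$d(ga_ro,D)$ tends to infinity with $r$ and is at most $r+O(1)$. So
$\norm{w_0ga_r}=o(e^{\lambda r})$ by \eqref{eq:norm}. These vectors $w_0g$ span $W$,
contradicting the definition of $\lambda$.

The last assertion is clear in the symmetric case. In the parabolic case $A<G_{\R w_0}$, so
$w_0^\lambda\neq0$ forces $w_0a_r=e^{\lambda r}w_0$, which is bounded when $r$ is bounded above.
\end{proof}

\subsection{Proof of the counting statement}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\Delta=\G_{w_0}$. The map $\g\mapsto w_0\g^{-1}$ is a bijection of $\G/\Delta$ onto
$w_0\G$, and $d(\g^{-1}o,D)=d_{\g D}$. By Lemma~\ref{lem:norm} and the discreteness of $w_0\G$,
\[
\mathcal N(t):=\#\{\g\in\G/\Delta:d_{\g D}\le t\}
\]
is finite for every $t$. Put $C=\abs{\nu_o}\sk_\G(w_0)/(\delta\abs{m^{\BMS}})$. Apply
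Theorem~\ref{thm:equi} to continuous functions of $s$ approximating the indicator function of
$[0,1)$ from above and below. This gives
\[
h(t):=e^{-\delta t}\bigl(\mathcal N(t)-\mathcal N(t-1)\bigr)\to C(1-e^{-\delta})
\quad\text{as $t\to\infty$.}
\]
The function $h$ is locally bounded and vanishes for $t<0$, so it is bounded on $\R$. By
dominated convergence,
\begin{equation}\label{eq:N}
e^{-\delta t}\mathcal N(t)=\sum_{j\ge0}e^{-\delta j}h(t-j)\to C .
\end{equation}

Let $\e>0$, and define $t$ by $T=\norm{w_0^\lambda}e^{\lambda t}$. By \eqref{eq:norm} and the
finiteness of $\mathcal N$, all but finitely many $\g\in\G/\Delta$ satisfy
\[
e^{\lambda(d_{\g D}-\e)}<\norm{w_0\g^{-1}}/\norm{w_0^\lambda}<e^{\lambda(d_{\g D}+\e)} .
\]
Therefore
\[
\mathcal N(t-\e)-O_\e(1)\le\#\{w\in w_0\G:\norm w<T\}\le\mathcal N(t+\e)+O_\e(1).
\]
Divide by $T^{\delta/\lambda}=\norm{w_0^\lambda}^{\delta/\lambda}e^{\delta t}$, use \eqref{eq:N},
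and let $\e\to0$. This gives \eqref{eq:main}.
\end{proof}

\section{Appendix: Equidistribution of $\cG^t_*\mu_E^{\Leb}$}

Let $\{m_x\}$ be a $G$-invariant conformal density of dimension $n-1$. The measure
$e^{(n-1)b(v)}dm_o(v^+)$ on $\tE$ induces a measure $\mu_E^{\Leb}$ on $E$. The Burger-Roblin
measure $m^{\BR}$ on $\T^1(X)$ is induced by
$e^{(n-1)b}e^{-\delta s}\,dm_o(\xi)\,d\nu_o(\eta)\,ds$.

\begin{theorem}[Oh-Shah {\cite[Theorem 1.8]{OS}}]
Under the hypotheses of Theorem~\ref{thm:equi}, if $F\subset E$ is Borel with
$\mu_E^{\PS}(\partial F)=0$ and $\Psi\in C_c(\T^1(X))$, then
\[
\lim_{t\to\infty}e^{(n-1-\delta)t}\int_F\Psi(\cG^tv)\,d\mu_E^{\Leb}(v)
=\frac{\mu_E^{\PS}(F)}{\abs{m^{\BMS}}}\,m^{\BR}(\Psi).
\]
\end{theorem}

In \cite{OS}, $\Delta=\G_{\tE}$ and $F$ lies in the image of $E$ in $\T^1(X)$. That form follows
by taking preimages.

\begin{proof}
We may assume $\Psi\ge0$. By the portmanteau theorem, it suffices to prove the formula with the
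indicator function of $F$ replaced by a bounded Lipschitz function $f\ge0$ on $E$. Here $\tE$
has the Riemannian metric pulled back by $v\mapsto\pi(\cG^1v)$.

Write $\Psi(u)=\sum_{\g\in\G}(e^{-(n-1)b}\psi)(\g u)$ with $\psi\in C_c(\Th)$. Put
$\Phi(\eta,s)=\int\psi(\xi,\eta,s)\,dm_o(\xi)$, and define $\phi$ by \eqref{eq:test}. Then
\[
m^{\BR}(\Psi)=\int\Phi(\eta,s)e^{-\delta s}\,d\nu_o(\eta)\,ds=m^{\BMS}(\Psi_\phi).
\]
Choose $R$ as in Lemma~\ref{lem:horo} for both $\psi$ and $\phi$.

For $x\notin D$, let $P(x)\in\tE$ be the normal vector whose ray passes through $x$. In normal
coordinates, the hypersurface at distance $r$ from $D$ is stretched by the factors $\cosh r$,
$\sinh r$ or $e^r$. So the derivative of $P$ is $O(e^{-r})$ at distance $r\ge1$ from $D$. Hence,
if $t$ is large and $\abs{t-d_{\g D}}\le R$, then $f\circ P$ is within $O(e^{-t})$ of
$f_\g:=f(P(\g^{-1}o))$ on the ball $B(\g^{-1}o,R)$.

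Now unfold as in \eqref{eq:unfold}, once with $\{m_x\}$ and once with $\{\nu_x\}$. Using
Lemma~\ref{lem:horo} and \eqref{eq:upper}, and summing over the $\g\in\G/\Delta$ with
$\abs{t-d_{\g D}}\le R$, we get
\begin{align*}
e^{(n-1)t}\int_E f\cdot(\Psi\circ\cG^t)\,d\mu_E^{\Leb}
&=\sum_\g f_\g\,m_o(\psi_{\g D,t})+o(e^{\delta t}),\\
e^{\delta t}\int_E f\cdot(\Psi_\phi\circ\cG^t)\,d\mu_E^{\PS}
&=\sum_\g f_\g\,\nu_o(\phi_{\g D,t})+o(e^{\delta t}).
\end{align*}
By Lemma~\ref{lem:horo}(2) and \eqref{eq:upper}, both right-hand sides equal
$\sum_\g f_\g\Phi(\eta_{\g D},t-d_{\g D})+o(e^{\delta t})$. By Proposition~\ref{prop:push}, the
integral in the second line tends to $\mu_E^{\PS}(f)\,m^{\BMS}(\Psi_\phi)/\abs{m^{\BMS}}$.
Dividing by $e^{\delta t}$ completes the proof.
\end{proof}

\end{document}
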